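\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\newcommand{\Hh}{{\mathcal H}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}

\begin{document}

\title[Continuity of the spectrum through its limit sets]{Continuity of the spectrum through its limit sets: a short proof of the Beckus--Bellissard theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a field of bounded self-adjoint operators over a topological space, Beckus and Bellissard showed that three properties are equivalent: continuity of the spectrum, continuity of its edges, and continuity of the norms of quadratic polynomials in the operators. A short proof is given, with no covering argument and no estimate. Along an ultrafilter the spectra have a limit set, and each of the three properties says that this set is the spectrum at the limit point. An example shows that, beyond first countable spaces, one clause in the definition of edge continuity has to be read with cluster points.
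\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\noindent Why do the norms of quadratic polynomials, or the edges of the gaps, detect whether the spectrum of a self-adjoint operator moves continuously? That they do is the main theorem of Beckus and Bellissard \cite[Theorem~1]{BB16}. This note derives it from a fact about a single set: a compact subset of the line is determined by either kind of data.

\vspace{.1cm}

\noindent The passage from norms to spectra goes back to the theory of continuous fields of $C^\ast$-algebras \cite{Ka51}. The proof in \cite{BB16} is free of that theory. It establishes four implications one at a time, using a lemma on norms, two propositions on the Vietoris topology and two finite covering arguments. More detailed accounts appear in the theses \cite{Aa16,Be16}, and the theorem is the first step in the approximation theory of \cite{BBdN18}. If the edges are left out, a shorter proof can be assembled from known pieces. Quadratic polynomials compute the distance to the spectrum \cite{BB16}, and for uniformly bounded sets pointwise convergence of distance functions is Hausdorff convergence (see \cite{Beer} and, for spectra, \cite[Section~4]{LS22}). That route leaves the edges to be treated separately, and they take up the longest part of the original proof. Here one lemma handles all three conditions in both directions.

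%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{An Example: a Wandering Gap}
\label{ssect-example}

\noindent Let $(s_n)$ be any sequence in $[0,1]$, and consider operators with spectra
$$F_n=[-1,3]\setminus(s_n,s_n+1)\,,\quad n\in\NM\,,
   \hspace{1.5cm} F_\infty=[-1,3]\,.$$
The sets $F_n$ need not converge. Along a subsequence with $s_n\to s$, however, they tend to $L=[-1,3]\setminus(s,s+1)$. The discontinuity at $\infty$ is the fact that $L\neq F_\infty$. The edges reveal it, because $L$ has a gap and $F_\infty$ has none. So does a downward parabola with vertex at $s+1/2$, whose maximum is smaller on $L$ than on $F_\infty$. The general proof makes the same comparison, with ultrafilters in the role of subsequences.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Main Result}

\noindent Let $T$ be a topological space. For $t\in T$, let $A_t$ be a bounded self-adjoint operator on a Hilbert space $\Hh_t\neq\{0\}$, and write $F_t=\sigma(A_t)$. The only facts needed from operator theory are that $F_t$ is a nonempty compact subset of $\RM$ and that
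\begin{equation}
\label{eq-norm}
\|p(A_t)\|=\max_{F_t}|p|
\end{equation}
for every polynomial $p$. A {\em gap} of a compact set $F\subset\RM$ is an interval $(a,b)$ disjoint from $F$, with $a<b$ and $a,b\in F$.

\begin{defini}
\label{def-cont}
Let $t_0\in T$ and $F=F_{t_0}$.

\noindent The spectrum is Vietoris continuous at $t_0$ if each open set meeting $F$ meets $F_t$ for all $t$ near $t_0$, and each closed set missing $F$ misses $F_t$ for all $t$ near $t_0$.

\noindent The field is p2-continuous at $t_0$ if $t\mapsto\|p(A_t)\|$ is continuous at $t_0$ for each real polynomial $p$ with $\deg p\leq 2$.

\noindent The spectral edges are continuous at $t_0$ if the following hold.
\begin{itemize}
\item[(G1)] The functions $t\mapsto\min F_t$ and $t\mapsto\max F_t$ are continuous at $t_0$.

\item[(G2)] Given a gap $(a,b)$ of $F$ and $\epsilon>0$, each $F_t$ with $t$ near $t_0$ has a gap $(a_t,b_t)$ with $|a_t-a|<\epsilon$ and $|b_t-b|<\epsilon$.

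\item[(G3)] Suppose that $U\subset T$, that $t_0\in\overline U\setminus U$, and that $(a_t,b_t)$ is a gap of $F_t$ for $t\in U$. If the pairs of endpoints $(a_t,b_t)$ have the cluster point $(a,b)\in\RM^2$ as $t\to t_0$ in $U$, then either $(a,b)$ is a gap of $F$ or $a=b\in F$.
\end{itemize}
\end{defini}

\begin{theo}[Beckus--Bellissard]
\label{th-main}
At every point $t_0\in T$, and hence also globally, these three conditions are equivalent:
\begin{itemize}
\item[(i)] Vietoris continuity of the spectrum,
\item[(ii)] continuity of the spectral edges,
\item[(iii)] p2-continuity of the field.
\end{itemize}
\end{theo}

\noindent The definitions are those of \cite{BB16}, except that (G3) is printed there with limits in place of cluster points. Nothing is lost by this. The two versions agree on first countable spaces, in particular on metric spaces (Proposition~\ref{prop-G3}). On general spaces the version above implies the printed one, it is what the proof in \cite{BB16} uses, and the printed one would make (ii)$\Rightarrow$(i) false (Example~\ref{exam-counter}). The H\"older estimates of \cite{BB16} are separate results and are not discussed here.

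%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuity}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Ultrafilters: a Reminder}

\noindent Fix $t_0\in T$. The letter $\omega$ always denotes an ultrafilter on $T\setminus\{t_0\}$ that contains the punctured neighborhoods of $t_0$. A property holds for {\em almost all} $t$ if it holds on a member of $\omega$. For any property, either it or its negation does so. A bounded real function defined for almost all $t$ has a limit $\lim_\omega$, and these limits respect weak inequalities and continuous maps. Two standard facts relate ultrafilters to the topology \cite[Chapter~I, \S\S6--7]{Bou}.

\begin{itemize}
\item[(U1)] A property that holds at $t_0$ holds near $t_0$ if and only if, for every $\omega$, it holds for almost all $t$. Thus continuity at $t_0$ can be tested along each $\omega$.

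\item[(U2)] If $t_0\in\overline U\setminus U$, the cluster points at $t_0$ of a map $g:U\to\RM^2$ are its limits along those $\omega$ that contain $U$.
\end{itemize}

\noindent Both follow by extending a filter base to an ultrafilter. For (U1), intersect the neighborhoods of $t_0$ with the set where the property fails. For (U2), intersect them with the preimages under $g$ of the neighborhoods of the cluster point.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The Core Argument}

\noindent Suppose that $F_t\subset[-m,m]$ for all $t$. No continuity is assumed. The {\em limit set} along $\omega$ is
$$L=L_\omega=\big\{\lim\nolimits_\omega\lambda_t\;;\;
   \lambda_t\in F_t\text{ for almost all }t\big\}\subset[-m,m]\,.$$
This construction and part (b) below are classical. They form the ultrafilter proof that the hyperspace of a compact space is compact; compare \cite{Na72,Wa77} for the nonstandard version. The useful point is that maxima and gaps pass to the limit just as easily.

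\begin{lemma}
\label{lem-core}
The set $L$ is nonempty and compact, and it has the following properties.
\begin{itemize}
\item[(a)] $\max_Lf=\lim_\omega\max_{F_t}f$ for every continuous $f:\RM\to\RM$.

\item[(b)] An open set meeting $L$ meets almost all $F_t$. A closed set missing $L$ misses almost all $F_t$.

\item[(c)] Let $(a_t,b_t)$ be a gap of $F_t$ for almost all $t$, and put $a=\lim_\omega a_t$, $b=\lim_\omega b_t$. Then either $(a,b)$ is a gap of $L$ or $a=b\in L$. Every gap of $L$ is such a limit.
\end{itemize}
\end{lemma}

\noindent {\bf Proof: }(a) If $\lambda_t\in F_t$, then $f(\lim_\omega\lambda_t)=\lim_\omega f(\lambda_t)\leq\lim_\omega\max_{F_t}f$, with equality when each $\lambda_t$ is a maximizer. So $f$ attains a maximum on $L$, with the stated value. The choice $f(z)=-|z-x|$ shows that each $x\in\RM$ has a nearest point in $L$. Hence $L$ is nonempty and closed.

\vspace{.1cm}

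\noindent (b) An open set containing $\lim_\omega\lambda_t$ contains almost all $\lambda_t$. If a closed set $K$ meets almost all $F_t$, a choice of $\lambda_t\in K\cap F_t$ gives the point $\lim_\omega\lambda_t\in K\cap L$.

\vspace{.1cm}

\noindent (c) By definition $a,b\in L$. Any choice of $\lambda_t\in F_t$ has $\lambda_t\leq a_t$ for almost all $t$, or $\lambda_t\geq b_t$ for almost all $t$. So $L$ misses $(a,b)$. Conversely, let $x$ lie in a gap of $L$. For almost all $t$, part (a) with $f(z)=\pm z$ gives $\min F_t<x<\max F_t$, and part (b) gives $x\notin F_t$. Then $x$ lies in a gap $(a_t,b_t)$ of $F_t$. The limits satisfy $a\leq x\leq b$, and $x\notin L$, so $(a,b)$ is the gap of $L$ containing $x$.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem~\ref{th-main}}
\label{ssect-proof}

\noindent Put $F=F_{t_0}$ and $m=\|A_{t_0}\|+1$. Each of the three conditions gives $F_t\subset[-m,m]$ near $t_0$: use the closed set $\RM\setminus(-m,m)$, or (G1), or $p(z)=z$. Since the conditions are local, this inclusion may be assumed for all $t$. Each condition is then equivalent to
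\begin{equation}
\label{eq-star}
L_\omega=F\qquad\text{for every }\omega\,.
\end{equation}

\noindent {\em Condition} (i). By (U1), it says that for every $\omega$ the statement (b) holds with $F$ in place of $L$. This is equivalent to \eqref{eq-star}, because only one closed set can satisfy (b). Indeed, if $x$ belonged to one such set and not to another, a small closed interval centered at $x$ would miss almost all $F_t$, while its interior would meet almost all $F_t$.

\vspace{.1cm}

\noindent {\em Condition} (iii). By \eqref{eq-norm}, (U1) and (a), it says that $\max_L|p|=\max_F|p|$ for every $\omega$ and every real $p$ with $\deg p\leq2$. This follows from \eqref{eq-star}. Conversely, for $x\in[-m,m]$ take $p(z)=4m^2-(z-x)^2$, the test polynomial of \cite{BB16}. On $[-m,m]$ it is nonnegative and takes its maximum $4m^2$ only at $x$. So $x\in L$ if and only if $x\in F$.

\vspace{.1cm}

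\noindent {\em Condition} (ii). Its three clauses say the following, for every $\omega$.
\begin{itemize}
\item[(G1)] {\em $L$ and $F$ have the same minimum and maximum.} This is (U1) with (a).

\item[(G2)] {\em Every gap of $F$ is a gap of $L$.} For small $\epsilon$, the gap of $F_t$ required in (G2) is the one containing $(a+b)/2$, so it does not depend on $\epsilon$. By (U1), the clause thus says that each gap of $F$ is a limit along $\omega$ of gaps of $F_t$. Now apply (c).

\item[(G3)] {\em Every gap of $L$ is a gap of $F$, and those points of $L$ to which gaps shrink lie in $F$.} This is (U2) with (c).
\end{itemize}
All three hold if $L=F$. Together they force $L=F$, since a nonempty compact subset of $\RM$ is the interval from its minimum to its maximum with the gaps removed.
\hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements}

\noindent The proof of Theorem~\ref{th-main} is complete. This section justifies the comment made on (G3) and records what else the argument gives.

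%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Limits and Cluster Points of Gaps}

\noindent Let (G3$'$) be the clause printed in \cite[Definition~7]{BB16}. It requires the conclusion of (G3) only when $a_t\to a$ and $b_t\to b$ as $t\to t_0$ in $U$. Clearly (G3) implies (G3$'$). The proof of \cite[Lemma~6]{BB16} passes to a subset of $U$ on which the endpoints converge. This can be done in a metric space, but not in every topological space.

\begin{proposi}
\label{prop-G3}
If $t_0$ has a countable neighborhood base, then (G3$\,'$) implies (G3).
\end{proposi}

\noindent {\bf Proof: }Given a cluster point $(a,b)$, choose $t_n\to t_0$ in $U$ with $a_{t_n}\to a$ and $b_{t_n}\to b$. Let $N$ be the intersection of all neighborhoods of $t_0$. After passing to a subsequence, either no $t_n$ lies in $N$ or all of them do.

In the first case, any finitely many $t_n$ are avoided by some neighborhood of $t_0$. So $a_t\to a$ and $b_t\to b$ as $t\to t_0$ in $\{t_n\,;\,n\in\NM\}$, and (G3$'$) applies to this set. In the second case, (G3$'$) applied to the singleton $\{t_n\}$ shows that $(a_{t_n},b_{t_n})$ is a gap of $F$ for each $n$. In the limit, $a,b\in F$ and $(a,b)\cap F=\emptyset$.
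\hfill$\Box$

\begin{exam}[{\bf Limits do not suffice}]
\label{exam-counter}
Let $T=[0,1]\cup\{\infty\}$. The points of $[0,1]$ are isolated, and the neighborhoods of $\infty$ are the complements of the countable subsets of $[0,1]$. This is a Hausdorff space. As in Section~\ref{ssect-example}, put $F_t=[-1,3]\setminus(t,t+1)$ and $F_\infty=[-1,3]$. Let $A_t$ be multiplication by the variable on $L^2(F_t)$.

At the isolated points there is nothing to check. At $\infty$, (G1) is obvious and (G2) is vacuous. So is (G3$'$). Indeed, if $\infty\in\overline U\setminus U$, then $U$ is uncountable. If $a_t=t$ had a limit $a$ as $t\to\infty$ in $U$, each set $\{t\in U\,;\,|t-a|\geq1/n\}$ would be countable, and so would $U$.

Yet the spectrum is not Vietoris continuous at $\infty$. The set $F_\infty$ meets each of the intervals $(0,\frac12)$, $(\frac12,1)$, $(1,\frac32)$, whereas every $F_t$ with $t\in[0,1]$ misses one of them.
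\hfill$\Box$
\end{exam}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Other Classes of Operators}

\noindent Parts (a) and (b) of Lemma~\ref{lem-core} hold, with the same proofs, for nonempty closed subsets of any compact metric space $X$. Let $\mathcal P$ be a family of continuous real functions on $X$ such that each point of $X$ is the only maximizer of some $f\in\mathcal P$. The treatment of (i) and (iii) in Section~\ref{ssect-proof} then shows that $F_t$ is Vietoris continuous if and only if $\max_{F_t}f$ is continuous for all $f\in\mathcal P$.

\vspace{.1cm}

\noindent For unitary operators, take the unit circle and the functions $|1+e^{\imath\theta}z|$. This gives the norm criterion for continuity in \cite[Theorem~6]{BB16}. For unbounded self-adjoint operators, take $X=\RM\cup\{\infty\}$, $F_t=\sigma(A_t)\cup\{\infty\}$ and the functions $|z-w|^{-1}$ with $w\in\CM\setminus\RM$. The point $\infty$ lies in every $F_t$ and needs no test function. The closed sets missing it are the compact subsets of $\RM$, so Vietoris continuity of $F_t$ means Fell continuity of $\sigma(A_t)$. The latter is therefore equivalent to continuity of the resolvent norms, as in \cite[Theorem~2]{BB16}.

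%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
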